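# Asymptotics of Higher Order Dissipative Equations by Compactification of Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Eckmann and Wayne on the self-similar decay of small solutions of $\partial_tu=-(-\Delta)^nu+F$ when the non-linearity is irrelevant. With $t^{-1/(2n)}$ as the time variable, the problem becomes a Volterra equation on $[0,1]$. One contraction solves it on the closed interval, and the asymptotic profile is the value of the solution at $0$. The same argument shows that the original condition on the spatial weight has to be corrected, and gives the exact condition.

## 1. Introduction and statement of results

This paper concerns the long-time behavior of small solutions of

$$\partial_tu=-(-\Delta)^nu+F[u],\qquad u(\cdot,1)=u_0, \tag{1.1}$$

where $x\in\mathbf R^d$ and $t\ge1$. We write $N=2n$. The non-linearity $F[u]$ is a polynomial in $u$ and its spatial derivatives of order at most $N-1$. Eckmann and Wayne [EW] used invariant manifolds to show that, when $F$ is negligible under scaling, small solutions look like multiples of the fundamental solution of the linear equation. Our aim is to obtain their theorem from Young's inequality and a single application of the contraction principle.

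The motivating example is the Cahn-Hilliard equation

$$\partial_tu=-\Delta^2u-4\Delta u+4\Delta u^3$$

near its marginally stable constant state. With $u=3^{-1/2}+\varphi$, it reads

$$\partial_t\varphi=-\Delta^2\varphi+4\sqrt3\,\Delta\varphi^2+4\Delta\varphi^3 . \tag{1.2}$$

For the general equation, let $f_\lambda(x)=\lambda^{-d}f(x/\lambda)$ denote the mass-preserving dilation of a function $f$, and set

$$g(\xi)=\frac1{(2\pi)^d}\int d^dp\;e^{ip\cdot\xi}e^{-|p|^N},\qquad f^*=(2\pi)^{d/2}g .$$

Since $|p|^N$ is a polynomial, $g$ is a real Schwartz function. The fundamental solution of the linear equation is $g_{t^{1/N}}$. By a *solution* of (1.1) we mean a Borel function, of class $C^{N-1}$ in $x$, whose spatial derivatives of order $0,\dots,N-1$ are bounded on bounded time intervals, and which satisfies

$$u(t)=g_{(t-1)^{1/N}}*u_0+\int_1^t ds\;g_{(t-s)^{1/N}}*F[u(s)] . \tag{1.3}$$

For integers $\ell,m\ge0$, the space $H_{\ell,m}$ consists of the $f$ with $\partial^\alpha(x^\beta f)\in L^2$ for $|\alpha|\le\ell$ and $|\beta|\le m$. If $\ell>N-1+d/2$, the Sobolev embedding shows that our class of solutions contains all those which are continuous in time with values in $H_{\ell,m}$.

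**Definitions.** The *degree* of a monomial $M[u]=\prod_{i=1}^K\partial^{\alpha_i}u$ is $D_M=\sum_{i=1}^K(|\alpha_i|+d)$. The monomial is *irrelevant* if $D_M>N+d$. We call $F=\sum_Mc_MM$ irrelevant if all its monomials are.

**Theorem 1.1.** *Let $F$ be irrelevant, $\ell>(2n-1)+d/2$ and $m\ge d/2+1$. If $u_0$ is sufficiently small in $H_{\ell,m}$, then (1.1) has a unique solution, defined for all $t\ge1$. There is a constant $B^*$ such that, for every $\varepsilon>0$,*

$$\lim_{t\to\infty}t^{\frac{d+1}{2n}-\varepsilon}\left\|u(x,t)-\frac{B^*}{t^{d/(2n)}}f^*\Big(\frac x{t^{1/(2n)}}\Big)\right\|_{L^\infty}=0 . \tag{1.4}$$

This is Theorem 1.1 of [EW], except that the weight condition there is $m>(n+2)/(2n)$.[^1] The two conditions agree when $n\le2$ and $d\le2$. In general, the original one admits further values of $m$. For those values the statement is false, whatever the non-linearity:

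**Theorem 1.2.** *Let $F$ be irrelevant, $\ell\ge0$ and $m<d/2+1$. There are arbitrarily small $u_0\in H_{\ell,m}$ whose solution is global but violates (1.4), for every $B^*$ and all small $\varepsilon>0$.*

Thus Theorem 1.1 covers every case in which the statement of [EW] holds. For $n=1$, the threshold $d/2+1$ matches the spectrum of the rescaled linear operator computed in [GW, Appendix A].

[^1]: We quote the preprint version of May 1998. The two indices of $H_{\ell,m}$ appear there in both orders. Its definition of the space and its use of the Sobolev embedding show that $\ell$ counts derivatives and $m$ counts weights.

**Corollary 1.3.** *Let $d\ge3$, $\ell>3+d/2$ and $m\ge d/2+1$. If $\varphi(\cdot,1)$ is small in $H_{\ell,m}$, the solution of (1.2) satisfies, uniformly in $x$ and for every $\varepsilon>0$,*

$$\varphi(x,t)=\frac{B}{t^{d/4}}\,g\Big(\frac x{t^{1/4}}\Big)+O\big(t^{-(d+1)/4+\varepsilon}\big),\qquad B=\int d^dx\,\varphi(x,1).$$

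Three approaches to results of this type are available.

- The proof in [EW] uses spectral projections, a saddle point estimate of the kernel, a conjugation to a self-adjoint operator, and an invariant manifold theorem.
- The renormalization group of Bricmont, Kupiainen and Lin [BKL] solves a finite-time problem, splits off the mass, rescales, and controls the iteration by induction. It is carried out there for $n=d=1$, with the general case indicated in a remark. It needs smoother data, but also allows derivatives of order $2n$ in $F$. See [LS] for a recent version in weighted Sobolev spaces.
- One can estimate (1.3) directly in time-dependent norms and then subtract moments. Ishige, Kawakami and Kobayashi [IKK] obtain expansions to higher order in this way. See also [EGKP] for $F=|u|^p$.

The last approach is the closest to ours, and our kernel estimates are of the same standard kind. The simplification comes from two observations.

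i) In the time variable $\eta=t^{-1/N}$, irrelevance says exactly that the non-linearity has no pole at $\eta=0$, and the linear evolution extends to $\eta=0$ as an operator of rank one. Global existence and the identification of the profile become one finite-time problem in a fixed norm.

ii) A product of two functions with half a moment has a full moment. So one weight, $(1+|x|)^{1/2}$, serves for all $\varepsilon$, and gives both theorems.

The scaling variables and the formula for the linear evolution are taken from [EW], where $\eta$ appears as an auxiliary unknown. The idea of bringing $t=\infty$ to a finite time is borrowed from the pseudo-conformal treatment of scattering for the Schrödinger equation [CW], [T]. No result from these papers is used in the proofs.

## 2. The equation on a compact time interval

Let $\eta=t^{-1/N}\in(0,1]$ and $v(\eta)=u(t)_\eta$, that is,

$$u(x,t)=\eta^d\,v(\eta x,\eta).$$

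For $0\le\lambda<1$, put $\mu=(1-\lambda^N)^{1/N}$ and

$$(T_\lambda f)(\xi)=\int d^dy\;g_\mu(\xi-\lambda y)f(y).$$

Let $T_1$ be the identity. Thus

$$T_\lambda f=g_\mu*f_\lambda\quad(0<\lambda<1),\qquad T_0f=g\int f .$$

We dilate (1.3) by $\eta$ and substitute $s=\sigma^{-N}$, so that $s/t=(\eta/\sigma)^N$ and $|ds|=N\sigma^{-N-1}d\sigma$. The rules $(f_a)_b=f_{ab}$ and $(f*h)_a=f_a*h_a$, and the chain rule, give

$$\big(g_{(t-s)^{1/N}}*f\big)_\eta=T_{\eta/\sigma}f_\sigma,\qquad M[u(s)]_\sigma=\sigma^{D_M-d}M[v(\sigma)] .$$

Hence (1.3) is equivalent to the validity, for $0<\eta\le1$, of

$$v(\eta)=T_\eta u_0+\int_\eta^1d\sigma\;T_{\eta/\sigma}\,\Phi(\sigma,v(\sigma)), \tag{2.1}$$

where

$$\Phi(\sigma,v)=N\sum_Mc_M\,\sigma^{D_M-N-d-1}M[v].$$

We assume from now on that $F$ is irrelevant. All powers of $\sigma$ in $\Phi$ are then non-negative, and (2.1) makes sense at $\eta=0$ as well.

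Let $w(x)=(1+|x|)^{1/2}$. We denote by $X$ and $Y$ the Banach spaces of continuous, respectively $C^{N-1}$, functions with finite norms

$$\|f\|_X=\|wf\|_1+\|wf\|_\infty,\qquad \|f\|_Y=\max_{|\alpha|\le N-1}\|\partial^\alpha f\|_X .$$

Constants $C$ depend only on $n$, $d$ and $F$.

**Proposition 2.1.** *For $\lambda,\theta\in[0,1]$,*

$$\|T_\lambda f\|_Y\le C\|f\|_Y, \tag{2.2}$$

$$\|T_\lambda f\|_Y\le C(1-\lambda)^{-1+1/N}\|f\|_X\qquad(\lambda<1), \tag{2.3}$$

$$\|(T_\lambda-T_0)f\|_\infty\le C\lambda^\theta\big(\|(1+|x|)^\theta f\|_1+\|f\|_\infty\big). \tag{2.4}$$

The short proof is in the Appendix. The non-linearity gains a factor of $w$:

**Lemma 2.2.** *If $0\le\sigma\le1$ and $\|v\|_Y,\|v'\|_Y\le r\le1$, then*

$$\big\|w\big(\Phi(\sigma,v)-\Phi(\sigma,v')\big)\big\|_X\le Cr\|v-v'\|_Y .$$

*In particular, $\|w\,\Phi(\sigma,v)\|_X\le Cr^2$.*

**Proof.** A monomial with $K\le1$ factors has degree less than $N+d$, so $K\ge2$ for all monomials of $F$. We have $\|wfh\|_X\le\|f\|_X\|wh\|_\infty\le\|f\|_X\|h\|_X$. Since $w\ge1$, it follows that $\|wf_1\cdots f_K\|_X\le\prod_i\|f_i\|_X$ for $K\ge2$. Apply this to $M[v]-M[v']$, changing one factor at a time. ∎

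**Theorem 2.3.** *If $\|u_0\|_Y$ is sufficiently small, then (2.1) has a solution on the closed interval $[0,1]$ with $\sup_\eta\|v(\eta)\|_Y\le1$. The corresponding $u$ is the only solution of (1.1).*

**Proof.** Consider the Borel functions $v$ on $\mathbf R^d\times[0,1]$ with $\sup_\eta\|v(\eta)\|_Y\le r$, where $r\le1$. They form a complete metric space for this norm. Let $\mathcal Mv$ be the right-hand side of (2.1), the integral being taken pointwise in $\xi$. The singularity in (2.3) is integrable uniformly in $\eta\in[0,1]$:

$$\int_\eta^1d\sigma\,(1-\eta/\sigma)^{-1+1/N}\le\int_\eta^1d\sigma\,(\sigma-\eta)^{-1+1/N}\le N .$$

We may therefore differentiate under the integral sign. By (2.2), (2.3) and Lemma 2.2,

$$\sup_\eta\|\mathcal Mv\|_Y\le C\|u_0\|_Y+Cr^2,\qquad \sup_\eta\|\mathcal Mv-\mathcal Mv'\|_Y\le Cr\sup_\eta\|v-v'\|_Y .$$

Fix $r$ with $Cr\le1/2$. If $C\|u_0\|_Y\le r/2$, then $\mathcal M$ is a contraction of the ball into itself. Its fixed point is the required $v$.

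Uniqueness follows from the usual Gronwall argument. Let $u,u'$ be solutions on $[1,t_1]$ with the same data, and let $E(t)=\max_{|\alpha|\le N-1}\|\partial^\alpha(u-u')(t)\|_\infty$. Since $\|\partial^\alpha(g_\lambda)\|_1=\lambda^{-|\alpha|}\|\partial^\alpha g\|_1$, Eq. (1.3) gives

$$E(t)\le A\int_1^tds\,(t-s)^{-1+1/N}E(s)$$

for some finite $A$. Thus $S=\sup_te^{-\Lambda t}E(t)$ satisfies $S\le A\,\Gamma(1/N)\Lambda^{-1/N}S$ for every $\Lambda>0$. Taking $\Lambda$ large gives $E=0$. ∎

## 3. Applications

The asymptotics can now be read off from (2.1). Write $\Phi(\sigma)=\Phi(\sigma,v(\sigma))$. At $\eta=0$ the equation says that

$$v(0)=Bg,\qquad B=\int u_0+\int_0^1d\sigma\int\Phi(\sigma)=\int u_0+\int_1^\infty dt\int F[u(t)] . \tag{3.1}$$

Subtracting this from (2.1), we get

$$v(\eta)-Bg-(T_\eta-T_0)u_0=\int_\eta^1d\sigma\,(T_{\eta/\sigma}-T_0)\Phi(\sigma)-\int_0^\eta d\sigma\,T_0\Phi(\sigma).$$

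By Lemma 2.2, $\|(1+|x|)\Phi(\sigma)\|_1+\|\Phi(\sigma)\|_\infty\le C$. So (2.4), with $\theta=1$, yields

$$\big\|v(\eta)-Bg-(T_\eta-T_0)u_0\big\|_\infty\le C\int_0^1d\sigma\,\min\Big(1,\frac\eta\sigma\Big)=C\eta\Big(1+\log\frac1\eta\Big). \tag{3.2}$$

**Proof of Theorem 1.1.** Let $|\alpha|\le N-1$ and $|\beta|\le m$. By Leibniz' rule, $x^\beta\partial^\alpha u_0$ lies in the Sobolev space $H^{\ell-N+1}$, whose elements are bounded and continuous. Hence $(1+|x|)^m\partial^\alpha u_0\in L^2\cap L^\infty$. For $0\le\theta<1$ we have $m-\theta>d/2$, and the Schwarz inequality gives

$$\|(1+|x|)^\theta\partial^\alpha u_0\|_1+\|(1+|x|)^\theta\partial^\alpha u_0\|_\infty\le C_{\theta,\ell,m}\|u_0\|_{H_{\ell,m}} .$$

The case $\theta=1/2$ shows that Theorem 2.3 applies to small $u_0$. For every $\theta<1$, Eqs. (2.4) and (3.2) then give $\|v(\eta)-Bg\|_\infty=O(\eta^\theta)$. In the original variables,

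$$\big\|u(t)-Bg_{t^{1/N}}\big\|_\infty=\eta^d\|v(\eta)-Bg\|_\infty=O\big(t^{-(d+\theta)/N}\big).$$

Choosing $\theta>1-N\varepsilon$ proves (1.4), with $B^*=(2\pi)^{-d/2}B$. ∎

**Remark.** The smallness condition does not depend on $\varepsilon$. If $m>d/2+1$, one can take $\theta=1$ in (2.4), and the error is $O(t^{-(d+1)/N}\log t)$.

**Proof of Corollary 1.3.** The monomials in (1.2) have degrees $2d+2$ and $3d+2$. Both exceed $4+d$ when $d\ge3$, so Theorem 1.1 applies. Moreover, $F$ is the divergence of a vector field which is integrable together with its first derivatives. The last integral in (3.1) therefore vanishes. ∎

**Remark.** For $d=1,2$, the quadratic term in (1.2) produces a pole of $\Phi$ at $\sigma=0$. These are the relevant and critical cases discussed separately in [EW], and we do not treat them.

## 4. The case of small weights

By (3.2), convergence at a slower power of $\eta$ can only come from the linear term. We show that this happens when $m<d/2+1$.

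**Proof of Theorem 1.2.** Choose $a$ with $\max(d+\frac12,\,m+\frac d2)<a<d+1$, and let

$$u_0(x)=\delta\,(1+|x|^2)^{-a/2},\qquad\delta>0 .$$

This function and its derivatives are $O(|x|^{-a})$, so $u_0\in Y\cap H_{\ell,m}$. Both norms are proportional to $\delta$, and Theorem 2.3 applies when $\delta$ is small.

Since $g$ has a positive Fourier transform, $|g|\le g(0)$ and $g(0)>0$. Fix $R$ such that $g(\xi)\le g(0)/2$ for $|\xi|\ge R$. With $\mu=(1-\eta^N)^{1/N}\le1$, we find, as $\eta\to0$,

$$\begin{aligned}\big((T_0-T_\eta)u_0\big)(0)&=\mu^{-d}\int d^dy\,\big(g(0)-g(-\eta y/\mu)\big)u_0(y)-(\mu^{-d}-1)\,g(0)\int u_0\\&\ge\frac{g(0)}2\int_{|y|\ge R/\eta}d^dy\;u_0(y)-O(\eta^N)\;\ge\;c\,\eta^{a-d}\end{aligned}$$

for some $c>0$. Since $a-d<1$, Eq. (3.2) gives $\|v(\eta)-Bg\|_\infty\ge\frac c2\eta^{a-d}$ for small $\eta$.

On the other hand, $v(\eta)\to Bg$ uniformly, by (3.2) and by (2.4) with $\theta=1/2$. The same lower bound therefore holds, for small $\eta$, when $B$ is replaced by any other constant. So for every $B^*$, the norm in (1.4) is at least $\frac c2\,t^{-a/N}$ for large $t$. This contradicts (1.4) whenever $N\varepsilon<d+1-a$. ∎

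## Appendix. Bounds on the linear evolution

The first two bounds of Proposition 2.1 rest on one inequality.

**Lemma A.1.** *If $\lambda,\mu\in(0,1]$ and $\max(\lambda,\mu)\ge1/2$, then*

$$\|h_\mu*f_\lambda\|_X\le2^d\|h\|_X\|f\|_X .$$

**Proof.** Since $w(y+z)\le w(y/\mu)\,w(z/\lambda)$, we have pointwise

$$w\,|h_\mu*f_\lambda|\le|wh|_\mu*|wf|_\lambda .$$

By symmetry we may assume $\lambda\ge1/2$. For $q=1$ and $q=\infty$, Young's inequality bounds the $L^q$ norm of the right-hand side by $2^d\|wh\|_1\|wf\|_q$. ∎

**Proof of Proposition 2.1.** The cases $\lambda=0$ and $\lambda=1$ are immediate, so let $0<\lambda<1$. Since $\lambda^N+\mu^N=1$, at least one of $\lambda,\mu$ is at least $1/2$. Derivatives can be put on either factor of the convolution:

$$\partial^\alpha T_\lambda f=\mu^{-|\alpha|}(\partial^\alpha g)_\mu*f_\lambda=\lambda^{-|\alpha|}\,g_\mu*(\partial^\alpha f)_\lambda .$$

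Lemma A.1, applied to the first expression, gives (2.3), because $\mu^N\ge1-\lambda$ and $|\alpha|\le N-1$. For (2.2), apply it to the first expression if $\mu\ge1/2$, and to the second otherwise.

It remains to prove (2.4). For $\lambda\ge1/2$ it follows from

$$\|T_\lambda f\|_\infty\le2^d\|g\|_1\|f\|_\infty,\qquad\|T_0f\|_\infty\le\|g\|_\infty\|f\|_1 .$$

On $0\le\lambda\le1/2$, the function $\mu(\lambda)$ is smooth, with $\mu\ge1/2$ and $\mu(0)=1$. As $g$ is a Schwartz function, $(\lambda,z)\mapsto g_\mu(z)$ is bounded and has bounded first derivatives on $[0,1/2]\times\mathbf R^d$. Therefore

$$|g_\mu(\xi-\lambda y)-g(\xi)|\le C\min\big(1,\lambda(1+|y|)\big)\le C\lambda^\theta(1+|y|)^\theta .$$

Integrating against $|f(y)|$ gives (2.4). ∎
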